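\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\bd}{\mathrm{bd}\,}
\newcommand{\inter}{\mathrm{int}\,}
\newcommand{\F}{\mathrm{F}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\enorm}[1]{\Vert #1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Wills' conjecture for large convex bodies]{Wills' lattice point conjecture holds\\ for large convex bodies in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
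In 1973 Wills conjectured that the number of integral points of a convex body $K\subset\R^n$ is at most the sum of its intrinsic volumes. This is known to be false for $n\geq 207$. Here we prove that the conjecture is nevertheless true in every dimension as soon as the surface area satisfies $\F(K)\leq c\,n^{-2}\,\vol(K)$, where $c>0$ is an absolute constant, and that equality then holds only for lattice boxes. In particular, it is true for all bodies of inradius at least $n^3/c$, whereas there are counterexamples with inradius of order $n$.

Moreover, if on average the normals of $K$ stay away from the coordinate axes, then a bound on $\F(K)/\vol(K)$ independent of the dimension suffices, and this is best possible up to a constant.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Kn$ for the family of compact convex subsets of $\R^n$ with non-empty interior. For a compact convex set $K$ let $\LE(K)=\#(K\cap\Z^n)$, and let $\V_0(K),\dots,\V_n(K)$ be its intrinsic volumes. Thus $\V_n(K)=\vol(K)$ is the volume and $2\,\V_{n-1}(K)=\F(K)$ is the surface area. All functionals are understood to vanish on the empty set.

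For bodies whose lattice points affinely span the space, Blichfeldt \cite{Blichfeldt} bounded $\LE(K)$ by $n!\,\vol(K)+n$, and Henk and Wills \cite{HenkWills} bounded it by $\vol(K)+\frac{\sqrt n+1}{2}(n-1)!\,\F(K)$. The factorials are forced by thin simplices. The inequality that was originally hoped for, and whose $3$-dimensional case is a tool in \cite{HenkWills}, is the conjecture of Wills \cite{Wills},
\begin{equation}
\LE(K)\leq \W(K):=\sum_{i=0}^n\V_i(K).
\label{eq:wills}
\end{equation}
It holds with equality for every lattice box, i.e., for every product of intervals with integral end points. The conjecture is true for $n\leq 3$ (see Overhagen \cite{Overhagen}), and bodies of revolution in low dimensions were treated by Hadwiger and Wills \cite{HadwigerWills}. But Hadwiger \cite{Hadwiger1979} disproved it for $n\geq 441$, and Betke and Henk \cite{BetkeHenk} for $n\geq 207$.

What is known to survive in all dimensions is of an asymptotic nature. For fixed $n$ one has $\LE(K)\leq\vol(K)+(\frac12+o(1))\,\F(K)$ as the inradius of $K$ tends to infinity; see Betke and B\"or\"oczky \cite{BetkeBoroczky}, and Bokowski and Wills \cite{BokowskiWills} for the dilates of a single body. An estimate with an error term cannot decide \eqref{eq:wills}, however large the body is. For instance, if we remove one vertex from the lattice points of a huge lattice cube and take the convex hull, then the two sides of \eqref{eq:wills} differ by a bounded amount. Our main result says that the exact inequality holds for all large bodies, with a threshold which is polynomial in the dimension.

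\begin{theorem}
Let $K\in\Kn$ with $\F(K)\leq 10^{-7}\,n^{-2}\,\vol(K)$. Then
\begin{equation*}
\LE(K)\leq\sum_{i=0}^n\V_i(K),
\end{equation*}
and equality holds if and only if $K$ is a lattice box.
\label{thm:main}
\end{theorem}

A body of inradius $\rho$ satisfies $\rho\,\F(K)\leq n\,\vol(K)$. Hence the theorem applies to every convex body containing a ball of radius $10^7n^3$, whatever its shape and position. We have made no attempt to optimize the numerical constants.

The dependence on $n$ comes only from bodies which resemble boxes. To make this precise let $\nu$ be the outer unit normal, defined almost everywhere on $\bd K$ with respect to the surface measure $S$, and put
\begin{equation*}
\omega(K)=\frac{1}{\F(K)}\int_{\bd K}\left(1-\enorm{\nu}_\infty^2\right)dS.
\end{equation*}
This number lies in $[0,1)$, and it vanishes exactly for the axis-parallel boxes.

\begin{theorem}
Let $K\in\Kn$ with $\F(K)\leq\frac14\,\omega(K)\,\vol(K)$. Then
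\begin{equation*}
\LE(K)<\vol(K)+\frac12\,\F(K).
\end{equation*}
In particular, \eqref{eq:wills} holds.
\label{thm:free}
\end{theorem}

The mean of $1-\omega$ over all rotations of a given body is $O(\log n/n)$. So if $\F(K)\leq\vol(K)/8$, then with probability $1-O(\log n/n)$ all translates of a random rotation of $K$ satisfy \eqref{eq:wills}. The crosspolytopes considered by Betke and Henk \cite{BetkeHenk}, for which $\omega=1-1/n$, show that Theorem \ref{thm:free} is best possible up to the value of the constant $\frac14$.

\begin{proposition}
For all large $n$ there is a regular crosspolytope $K\in\Kn$ with vertices on the coordinate axes and inradius at least $n/32$ such that $\F(K)\leq 32\,\vol(K)$ and $\LE(K)>\W(K)$.
\label{prop:cross}
\end{proposition}

Thus the inradius beyond which Wills' conjecture is true has order between $n$ and $n^3$. We were not able to close this gap, and we believe that the lower bound is the right one.

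\begin{conjecture}
There is an absolute constant $c>0$ such that \eqref{eq:wills} holds for all $n$ and all $K\in\Kn$ with $\F(K)\leq c\,\vol(K)$.
\end{conjecture}

The proof of Theorem \ref{thm:main} rests on a stability statement: a large body with many lattice points is almost a prism between two lattice hyperplanes. For $t\in\R$ let $K_t=\{x\in\R^{n-1}:(x,t)\in K\}$. For subsets of $\R^{n-1}$, all functionals refer to that space.

\begin{lemma}
Let $n\geq 2$ and let $K\in\Kn$ with $\LE(K)\geq\vol(K)+\frac12\F(K)$. Suppose that
$\eta:=17000\,n\,\F(K)/\vol(K)\leq\frac12$.
Then, after a permutation of the coordinates, there are integers $a<b$ such that for $P=K_a\cap K_b$
\begin{enumerate}
\item[i)] $(b-a)\,\vol(P)\geq(1-\eta)\,\vol(K)$,
\item[ii)] $\vol(P)\geq\F(K)/(16\,n)$,
\item[iii)] $\vol(K_{a-1})<\vol(K_a)/100$ and $\vol(K_{b+1})<\vol(K_b)/100$.
\end{enumerate}
\label{lem:prism}
\end{lemma}

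Cutting a body by lattice hyperplanes is the classical approach to \eqref{eq:wills} (cf.~\cite{HadwigerWills, Overhagen}). The obstacle to an induction in our setting is that sections of a large body need not be large. Lemma \ref{lem:prism} removes it: all sections between the heights $a$ and $b$ turn out to be almost as large as $K$, and the remaining ones are paid for by volume.

In Section 2 we prove Theorem \ref{thm:free}, and in Section 3 we use it to obtain Lemma \ref{lem:prism}. The proof of Theorem \ref{thm:main} is completed in Section 4. The last section contains the proof of Proposition \ref{prop:cross} and a remark on arbitrary lattices.

\section{Proof of Theorem \ref{thm:free}}

For the facts from Brunn--Minkowski theory used below we refer to \cite{Schneider}. Let $B_n$ be the unit ball of the Euclidean norm $\enorm{\cdot}$. For $K\in\Kn$ and a compact convex set $C\ni 0$ with support function $h_C$ put
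\begin{equation*}
\sigma(K)=\frac{\F(K)}{\vol(K)},\qquad \F_C(K)=\int_{\bd K}h_C(\nu)\,dS.
\end{equation*}
Being $n$ times a mixed volume, $\F_C(K)$ is monotone in $K$ and additive in $C$. The polynomial $r\mapsto\vol(K+rC)$ has derivative $\F_C(K+rC)$ and non-negative coefficients, and by the Brunn--Minkowski inequality it is log-concave for $r\geq0$. Hence
\begin{equation}
\vol(K)+\F_C(K)\leq\vol(K+C)\leq\vol(K)\exp\left(\frac{\F_C(K)}{\vol(K)}\right).
\label{eq:growth}
\end{equation}

For $M\in\Kn$, $n\geq2$, and $j\in\Z$ let $\Sigma_j(M)$ consist of the boundary points of $M$ with $j<x_n<j+1$, together with the top face of $M$ if it lies at height $j$, and the bottom face if it lies at height $j+1$. Up to a null set, these sets partition $\bd M$. Write $\nu=(\nu',\nu_n)$. The divergence theorem and the coarea formula give, for $C\subset\R^{n-1}$,
\begin{equation}
\begin{split}
\int_{\Sigma_j(M)}\nu_n\,dS&=\vol(M_j)-\vol(M_{j+1}),\\
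\int_{\Sigma_j(M)}h_C(\nu')\,dS&=\int_j^{j+1}\F_C(M_t)\,dt.
\end{split}
\label{eq:slab}
\end{equation}

Let $D_n\subseteq B_n$ be the convex body whose support function is the norm
\begin{equation*}
\psi(u)=\left(\tfrac34\enorm{u}^2+\tfrac14\enorm{u}_\infty^2\right)^{1/2},
\end{equation*}
and for a compact convex set $K\subset\R^n$ put
\begin{equation}
\E(K)=\int_0^\infty 2e^{-2r}\,\vol(K+rD_n)\,dr=\vol(K)+\int_0^\infty e^{-2r}\,\F_{D_n}(K+rD_n)\,dr.
\label{eq:E}
\end{equation}
This is a generalized Wills functional of the type studied in \cite{AHY}. Unlike $\W$, it is always an upper bound for $\LE$.

\begin{lemma}
Let $K\subset\R^n$ be compact and convex. Then $\LE(K)\leq\E(K)$.
\label{lem:E}
\end{lemma}

\begin{proof}
For a non-empty interval we have $\E(K)=\vol(K)+1\geq\LE(K)$. So it is enough to show for $n\geq2$ that
\begin{equation}
\sum_{j\in\Z}\E(K_j)\leq\E(K).
\label{eq:Eslices}
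\end{equation}
As $\E$ is monotone and continuous, we may assume $K\in\Kn$.

On the half-plane $p\geq0$ consider $\phi(s,p)=s\coth(s/p)$, extended continuously by $\phi(0,p)=p$ and $\phi(s,0)=|s|$. It is non-decreasing in $p$, and it is sublinear because $x\coth x$ is convex. We claim that
\begin{equation}
\psi(u,s)\geq\phi(s,\psi(u))\quad\text{for } u\in\R^{n-1},\ s\in\R.
\label{eq:norm}
\end{equation}
We may assume $\psi(u)=1$. Then $\enorm{u}_\infty\leq1$, and since $\sinh^2s\geq s^2+s^4/3$ we find
\begin{equation*}
\psi(u,s)^2\geq s^2+\max\left\{1-\frac{s^2}{4},\frac34\right\}\geq s^2+\frac{1}{1+s^2/3}\geq s^2+\frac{s^2}{\sinh^2s}=\phi(s,1)^2.
\end{equation*}

Let $f(t)=\E(K_t)$. Since $\vol(K_t+rD_{n-1})$ is log-concave in $(t,r)$, the function $f$ is log-concave by Pr\'ekopa's theorem \cite{Prekopa}, according to which marginals of log-concave functions are log-concave. Denote by $\bar f_j$ and $\bar v_j$ the integrals of $f(t)$ and $\vol(K_t)$ over $[j,j+1]$. The body $M(r)=K+r(D_{n-1}\times\{0\})$ is contained in $K+rD_n$, and \eqref{eq:slab} and \eqref{eq:E} yield
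\begin{equation*}
\begin{split}
\int_0^\infty e^{-2r}\int_{\Sigma_j(M(r))}\nu_n\,dS\,dr&=\frac{f(j)-f(j+1)}{2}=:s_j,\\
\int_0^\infty e^{-2r}\int_{\Sigma_j(M(r))}\psi(\nu')\,dS\,dr&=\bar f_j-\bar v_j.
\end{split}
\end{equation*}
By the monotonicity of $\F_{D_n}$, by \eqref{eq:norm} and by the sublinearity of $\phi$ we get
\begin{equation*}
\begin{split}
\E(K)&\geq\vol(K)+\int_0^\infty e^{-2r}\,\F_{D_n}(M(r))\,dr\\
&\geq\sum_j\left(\bar v_j+\phi(s_j,\bar f_j-\bar v_j)\right)\geq\sum_j\phi(s_j,\bar f_j).
\end{split}
\end{equation*}
Suppose that $f(j)$ and $f(j+1)$ are positive and distinct, and let $\lambda=\log(f(j)/f(j+1))$. Log-concavity gives $\bar f_j\geq 2s_j/\lambda$, and therefore
\begin{equation*}
\phi(s_j,\bar f_j)\geq s_j\coth\frac{\lambda}{2}=\frac{f(j)+f(j+1)}{2}.
\end{equation*}
In the other cases this bound follows from $\phi(s,p)\geq\max\{|s|,p\}$. Summation over $j$ gives \eqref{eq:Eslices}.
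\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $\sigma=\sigma(K)$ and $\sigma'=\F_{D_n}(K)/\vol(K)$. For unit vectors we have $\psi(\nu)\leq1-\frac18(1-\enorm{\nu}_\infty^2)$. Since $\omega(K)\geq4\sigma$, it follows that
\begin{equation*}
\sigma'\leq\sigma\left(1-\frac{\sigma}{2}\right)<\frac{\sigma}{1+\sigma/2}.
\end{equation*}
Lemma \ref{lem:E} and \eqref{eq:growth} now give
\begin{equation*}
\LE(K)\leq\E(K)\leq\frac{\vol(K)}{1-\sigma'/2}<\left(1+\frac{\sigma}{2}\right)\vol(K).\qedhere
\end{equation*}
\end{proof}

\section{Proof of Lemma \ref{lem:prism}}

We need two facts on the inner parallel bodies $K\ominus\rho B_n=\{x:x+\rho B_n\subseteq K\}$ of $K\in\Kn$, namely
\begin{gather}
\vol(K)-\vol(K\ominus\rho B_n)=\int_0^\rho\F(K\ominus rB_n)\,dr\leq\rho\,\F(K),\label{eq:collar}\\
\vol(K\ominus\rho B_n)\leq e^{-\rho\,\sigma(K)}\,\vol(K).\label{eq:inner}
\end{gather}
The first is the coarea formula for the distance to the boundary. For the second, apply the Brunn--Minkowski inequality to the inclusion $K\supseteq\frac{r}{r+\rho}(K\ominus\rho B_n)+\frac{\rho}{r+\rho}(K+rB_n)$ and let $r\to0$.

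In the rest of this section we abbreviate
\begin{equation*}
V=\vol(K),\quad F=\F(K),\quad\sigma=F/V,\quad\delta=\sigma F,\quad v(t)=\vol(K_t).
\end{equation*}
Let $U=\conv\{0,e_n\}$ and $B'=B_{n-1}\times\{0\}$, and let $\overline K$ be the orthogonal projection of $K$ onto $\R^{n-1}$. Put
\begin{equation*}
A=\vol(\overline K)=\F_U(K)\leq\frac F2,\qquad F'=\F_{B'}(K)=\int_{\bd K}\enorm{\nu'}\,dS\leq F.
\end{equation*}
By the Steiner formula, $\vol(C+rB_{n-1})-\vol(C)$ is monotone in the convex set $C\subset\R^{n-1}$. With $x=(A+rF')/V$ we thus get from \eqref{eq:growth}
\begin{equation*}
\begin{split}
\vol(K_t+rB_{n-1})-v(t)&\leq\vol(\overline K+rB_{n-1})-A\\
&=\vol(K+rB'+U)-\vol(K+rB')-A\leq V(e^x-1-x).
\end{split}
\end{equation*}
Consequently, for all $t$,
\begin{equation}
\vol(K_t+rB_{n-1})-v(t)\leq\left(r+\tfrac12\right)^2\delta,\quad\text{provided }\left(r+\tfrac12\right)\sigma\leq1.
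\label{eq:section}
\end{equation}
For $\sigma\leq1$ the choice $r=\frac12$ shows that $\F(K_t)\leq2\delta$.

\begin{proof}[Proof of Lemma \ref{lem:prism}]
We first study a single coordinate direction, say the last one. For $j\leq t\leq j+1$ we have $K_j\subseteq(K+U)_t$, and so the monotonicity just used gives
\begin{equation*}
\sum_j\left(\vol(K_j+rB_{n-1})-v(j)\right)\leq\vol(K+U+rB')-V-A.
\end{equation*}
We multiply by $2e^{-2r}$ and integrate. By Lemma \ref{lem:E}, applied to the sections, and by \eqref{eq:growth} we obtain
\begin{equation*}
\LE(K)-\sum_jv(j)\leq\frac{V\,e^{A/V}}{1-F'/(2V)}-V-A\leq\frac{F'}{2}+2\delta.
\end{equation*}
Let $g_j=\int_{\Sigma_j(K)}(1-\enorm{\nu'})\,dS\geq0$, so that $\sum_jg_j=F-F'$. The assumption $\LE(K)\geq V+F/2$ now implies
\begin{equation}
\frac12\sum_jg_j\leq\sum_jv(j)-V+2\delta.
\label{eq:balance}
\end{equation}
Put $\Delta_j=|v(j)-v(j+1)|$ and $p_j=\int_j^{j+1}\F(K_t)\,dt\leq2\delta$. By \eqref{eq:slab} and the triangle inequality in the plane, $S(\Sigma_j(K))\geq(\Delta_j^2+p_j^2)^{1/2}$. Hence
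\begin{equation}
g_j\geq\Delta_j-2\delta\quad\text{and}\quad g_j\geq\frac{\Delta_j^2}{\Delta_j+4\delta}.
\label{eq:gj}
\end{equation}

The function $v$ is log-concave. It does not vanish on $\Z$, because $K$ has height at least $V/A\geq2/\sigma$. Let $j_0$ maximize $v$ on $\Z$. Let $b$ be the least integer $\geq j_0$ with $v(b+1)<v(b)/100$, and let $a$ be the greatest integer $\leq j_0$ with $v(a-1)<v(a)/100$. So iii) holds. With the two caps $T^+=K\cap\{x_n\geq b\}$ and $T^-=K\cap\{x_n\leq a\}$ we write
\begin{equation}
\sum_jv(j)-V=\tau^-+\sum_{j=a}^{b-1}\varepsilon_j+\tau^+,
\label{eq:split}
\end{equation}
where
\begin{equation*}
\varepsilon_j=\frac{v(j)+v(j+1)}{2}-\int_j^{j+1}v(t)\,dt,\qquad
\tau^+=\frac{v(b)}{2}+\sum_{j>b}v(j)-\vol(T^+),
\end{equation*}
and $\tau^-$ is defined symmetrically. By log-concavity, the integral of $v$ over $[j,j+1]$ is at least $\sqrt{v(j)v(j+1)}$, and $\sum_{j>b}v(j)\leq\frac{100}{99}\,v(b+1)$. In particular $\vol(T^+)\geq10\,v(b+1)$, and the first bound in \eqref{eq:gj} gives
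\begin{equation}
\tau^+\leq\tfrac12\,g_b+\delta-\tfrac12\vol(T^+),\qquad
\tau^-\leq\tfrac12\,g_{a-1}+\delta-\tfrac12\vol(T^-).
\label{eq:tau}
\end{equation}

Now let $a\leq j<b$ and $m_j=\max\{v(j),v(j+1)\}$. The smaller of these two values is at least $m_j/100$, and therefore
\begin{equation*}
\varepsilon_j\leq\frac12\left(\sqrt{v(j)}-\sqrt{v(j+1)}\right)^2\leq\min\left\{\frac{\Delta_j}{2},\frac{\Delta_j^2}{2.42\,m_j}\right\}.
\end{equation*}
If $m_j\geq40\delta$, then \eqref{eq:gj} gives $g_j\geq\Delta_j^2/(1.1\,m_j)$, and so $\varepsilon_j\leq g_j/2.2$. Since $v$ is unimodal, the $\Delta_j$ with $m_j<40\delta$ add up to at most $80\delta$. Thus
\begin{equation*}
\sum_{j=a}^{b-1}\varepsilon_j\leq\frac{1}{2.2}\sum_{j=a}^{b-1}g_j+40\delta.
\end{equation*}
Together with \eqref{eq:balance}, \eqref{eq:split} and \eqref{eq:tau} this leads to
\begin{equation*}
\frac1{22}\sum_{j=a}^{b-1}g_j+\frac12\left(\vol(T^+)+\vol(T^-)\right)\leq44\,\delta.
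\end{equation*}
As $1-\enorm{\nu'}\geq\nu_n^2/2$, we conclude that
\begin{equation}
\int_{\bd K\cap\{a<x_n<b\}}\nu_n^2\,dS\leq2000\,\delta,\qquad\vol(T^+)+\vol(T^-)\leq88\,\delta.
\label{eq:one_direction}
\end{equation}

Next we carry this out for each of the $n$ coordinates. We obtain integers $a_i\leq b_i$, and we put
\begin{equation*}
Q=[a_1,b_1]\times\dots\times[a_n,b_n],\qquad M=K\cap Q,\qquad\Gamma=\bd K\cap\inter Q.
\end{equation*}
Summing \eqref{eq:one_direction} over the coordinates gives
\begin{equation}
S(\Gamma)\leq2000\,n\delta,\qquad\vol(M)\geq(1-88\,n\sigma^2)\,V\geq0.9\,V.
\label{eq:core}
\end{equation}
In particular, $a_i<b_i$ for all $i$. By Theorem \ref{thm:free} we have $\omega(K)<4\sigma$. Since $\enorm{\nu}_1\leq1+\sqrt{n(1-\enorm{\nu}_\infty^2)}$, the Cauchy--Schwarz inequality yields
\begin{equation}
\sum_{i=1}^n\int_\Gamma|\nu_i|\,dS\leq S(\Gamma)+\sqrt{n\,S(\Gamma)\,\omega(K)\,F}\leq2100\,n\sigma F.
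\label{eq:l1}
\end{equation}

It remains to choose the direction. From \eqref{eq:collar} for $M$ and \eqref{eq:inner} for $K$, both with $\rho=1/\sigma$, we get $\vol(M)\leq V/e+\F(M)/\sigma$. Hence $\F(M)\geq F/2$. If $A_i$ denotes the volume of the projection of $M$ along $e_i$, then
\begin{equation*}
\sum_{i=1}^nA_i=\frac12\int_{\bd M}\enorm{\nu}_1\,dS\geq\frac F4.
\end{equation*}
So those $A_i$ which are at least $F/(8n)$ add up to at least $F/8$. In view of \eqref{eq:l1} there is an index, say $i=n$, with
\begin{equation*}
A_n\geq\frac{F}{8n}\quad\text{and}\quad\int_\Gamma|\nu_n|\,dS\leq16800\,n\sigma A_n.
\end{equation*}
Let $a=a_n$, $b=b_n$ and $P=K_a\cap K_b$. If $x\notin P$ is an interior point of the projection of $M$, then the vertical line through $x$ meets $\inter M$ and leaves $K$ at a height strictly between $a$ and $b$. Hence it meets $\Gamma$. The projection of $\Gamma$ has volume at most $\int_\Gamma|\nu_n|\,dS$, and so
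\begin{equation*}
\vol(P)\geq(1-16800\,n\sigma)\,A_n.
\end{equation*}
This implies ii). Since $(b-a)A_n\geq\vol(M)$, together with \eqref{eq:core} it also implies i).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The functional $\W$ is a monotone valuation which does not depend on the ambient space, and it is multiplicative on orthogonal products. Hadwiger \cite{Hadwiger1975} showed that
\begin{equation}
\W(K)=\int_{\R^n}e^{-\pi\,d(x,K)^2}dx=\int_0^\infty2\pi r\,e^{-\pi r^2}\,\vol(K+rB_n)\,dr,
\label{eq:hadwiger}
\end{equation}
where $d$ is the Euclidean distance. For $K\in\Kn$ and $\sigma=\sigma(K)$, the bound \eqref{eq:growth} and an integration by parts give
\begin{equation}
\W(K)\leq\left(1+\sigma\,e^{\sigma^2/(4\pi)}\right)\vol(K).
\label{eq:W_upper}
\end{equation}

The following lemma compares $\W$ with its values on sections when the body is close to a prism. It has no error term, and this is what makes Theorem \ref{thm:main} exact.

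\begin{lemma}
Let $M\in\Kn$ lie between the heights $0$ and $1$. Suppose that $P\subseteq M_0\cap M_1$ has volume $p>0$, and that $\W(M_t)\leq1.1\,p$ for $0\leq t\leq1$. Then
\begin{equation*}
\W(M)\geq\W(M_0)+\W(M_1),
\end{equation*}
and equality holds only if $M=M_0\times[0,1]$.
\label{lem:slab}
\end{lemma}

\begin{proof}
For $x\in\R^{n-1}$ let $\gamma_t(x)=e^{-\pi\,d(x,M_t)^2}$, and let $w(t)=\W(M_t)=\int\gamma_t\,dx$. As $d(x,M_t)$ is convex in $(x,t)$, the function $w$ is log-concave. We may assume $w(0)\geq w(1)$.

We have $e^{-\pi\,d((x,s),M)^2}\geq\gamma_t(x)\,e^{-\pi(s-t)^2}$ for every $t\in[0,1]$. Given $h\geq0$, we take for $t$ the point of $[0,1]$ nearest to $s-h$ and integrate over $s$. This gives, for each $x$,
\begin{equation}
\int_\R e^{-\pi\,d((x,s),M)^2}ds\geq\frac{\gamma_0+\gamma_1}{2}+(\gamma_0-\gamma_1)\int_0^he^{-\pi s^2}ds+e^{-\pi h^2}\int_0^1\gamma_t\,dt.
\label{eq:shift}
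\end{equation}
Let $X=\{x:\gamma_0(x)>\gamma_1(x)\}$ and $\Delta=\int_X(\gamma_0-\gamma_1)\,dx\geq w(0)-w(1)$. All $\gamma_t$ are equal to $1$ on $P$. Hence $X\cap P=\emptyset$ and
\begin{equation*}
\int_X\gamma_t\,dx\leq w(t)-p\leq\frac{p}{10}.
\end{equation*}
In particular, $\Delta\leq p/10$. We use \eqref{eq:shift} with $h=\Delta/p$ on $X$, and with $h=0$ elsewhere. Since $\int_0^he^{-\pi s^2}ds\geq0.9\,h$ for $h\leq\frac1{10}$, and $e^{-\pi h^2}\geq1-\pi h^2$, integration over $x$ yields
\begin{equation*}
\W(M)\geq\frac{w(0)+w(1)}{2}+\int_0^1w(t)\,dt+\left(0.9-\frac{\pi}{10}\right)\frac{\Delta^2}{p}.
\end{equation*}
On the other hand, log-concavity and $w\geq p$ imply
\begin{equation*}
\int_0^1w(t)\,dt\geq\sqrt{w(0)w(1)}\geq\frac{w(0)+w(1)}{2}-\frac{\Delta^2}{8p}.
\end{equation*}
Thus $\W(M)\geq w(0)+w(1)+0.4\,\Delta^2/p$.

In the case of equality we have $\Delta=0$, and so $\gamma_0\leq\gamma_1$. Because $w(0)\geq w(1)$, this forces $M_0=M_1$. Then $M$ contains the prism $M_0\times[0,1]$, on which $\W$ already takes the value $2\,w(0)$. Every intrinsic volume is monotone, so the two bodies have the same volume and coincide.
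\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a positive integer $N$ and let $L=10^6N^2$. For $K\in\Kn$ let
\begin{equation*}
\theta(K)=1-\frac{\vol(K\ominus LB_n)}{\vol(K)}
\end{equation*}
be the proportion of $K$ within distance $L$ of the boundary. We prove the following statement by induction on $n\leq N$:
\begin{equation}
\text{if }\ \theta(K)\leq\frac12-\frac{n}{4N}\ \text{ and }\ \LE(K)\geq\W(K),\ \text{ then $K$ is a lattice box.}
\label{eq:claim}
\end{equation}
The case $n=N$ contains the theorem, because under its hypothesis \eqref{eq:collar} gives $\theta(K)\leq L\,\sigma(K)\leq\frac1{10}$.

For $n=1$ the claim is clear. So let $n\geq2$, and let $K$ be as in \eqref{eq:claim}. By \eqref{eq:inner}, every body with $\theta\leq\frac12$ has $\sigma\leq1/L$. Since $\W(K)\geq\vol(K)+\frac12\F(K)$, Lemma \ref{lem:prism} applies, with
\begin{equation*}
\eta\leq\frac1{50N}\leq\frac1{100}.
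\end{equation*}
Let $a$, $b$ and $P$ be as in the lemma, and put $p=\vol(P)$. As before we write $v(t)=\vol(K_t)$, and $T^+$, $T^-$ for the caps above $b$ and below $a$.

First we show that the sections $K_t$ with $a\leq t\leq b$ are large. They contain $P$, and so $\log(v/p)$ is concave and non-negative on $[a,b]$. Its maximum is therefore at most twice its mean. By Jensen's inequality and Lemma \ref{lem:prism} i),
\begin{equation}
p\leq v(t)\leq(1-\eta)^{-2}\,p,\qquad a\leq t\leq b.
\label{eq:flat}
\end{equation}
Fix such a $t$ and let $Z=K\cap(K_t\times\R)$. The set $\left(P\setminus(K_t\ominus LB_{n-1})\right)\times[a,b]$ is contained in $Z\setminus(Z\ominus LB_n)$. The integral in \eqref{eq:collar} is monotone in the body, and so
\begin{equation*}
\theta(K)\,\vol(K)\geq\vol(Z)-\vol(Z\ominus LB_n)\geq(b-a)\left(\theta(K_t)\,v(t)-(v(t)-p)\right).
\end{equation*}
Dividing by $(b-a)\,p$ and using i) and \eqref{eq:flat} we arrive at
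\begin{equation}
\theta(K_t)\leq\frac{\theta(K)}{1-\eta}+\frac1{(1-\eta)^2}-1\leq\theta(K)+4\eta\leq\frac12-\frac{n-1}{4N}.
\label{eq:inherit}
\end{equation}
Hence the induction hypothesis gives
\begin{equation}
\LE(K_j)\leq\W(K_j),\qquad j=a,\dots,b,
\label{eq:induction}
\end{equation}
with equality only if $K_j$ is a lattice box.

Moreover, \eqref{eq:inherit} implies $\sigma(K_t)\leq1/L$. So $\W(K_t)\leq1.1\,p$ for $a\leq t\leq b$, by \eqref{eq:W_upper} and \eqref{eq:flat}. Thus Lemma \ref{lem:slab} applies to each layer $M^j=K\cap\{j\leq x_n\leq j+1\}$, $a\leq j<b$. The monotonicity of the intrinsic volumes gives $\W(T^+)\geq\W(K_b)+\vol(T^+)$, and likewise for $T^-$. As $\W$ is a valuation, we obtain
\begin{equation}
\begin{split}
\W(K)&=\W(T^-)+\sum_{j=a}^{b-1}\W(M^j)+\W(T^+)-\sum_{j=a}^b\W(K_j)\\
&\geq\sum_{j=a}^b\W(K_j)+\vol(T^-)+\vol(T^+).
\end{split}
\label{eq:valuation}
\end{equation}

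Next we claim that the caps pay for the remaining lattice points, namely
\begin{equation}
\sum_{j>b}\LE(K_j)\leq\frac12\vol(T^+),\qquad\sum_{j<a}\LE(K_j)\leq\frac12\vol(T^-).
\label{eq:caps}
\end{equation}
By symmetry we only treat $T^+$, and we may assume $K_{b+1}\neq\emptyset$. The function $u(t)=\vol(K_t+\frac{\sqrt n}{2}B_{n-1})$ is log-concave, and placing unit cubes at the lattice points shows that $\LE(K_j)\leq u(j)$. From \eqref{eq:section} and Lemma \ref{lem:prism} ii), iii) we get
\begin{equation*}
u(b+1)\leq v(b+1)+n\,\sigma(K)\,\F(K)\leq\left(\frac1{100}+\frac{16\,n^2}{L}\right)v(b)\leq\frac{v(b)}{50}.
\end{equation*}
Since $u(b)\geq v(b)$, it follows that $\sum_{j>b}\LE(K_j)\leq\frac{50}{49}\,u(b+1)$. On the other hand, for $0\leq s\leq\frac12$,
\begin{equation*}
K_{b+s}\supseteq(1-s)K_b+sK_{b+1}\supseteq(1-s)(K_b\ominus LB_{n-1})+s\,(K_{b+1}+LB_{n-1}).
\end{equation*}
Here $\vol(K_b\ominus LB_{n-1})\geq v(b)/2\geq25\,u(b+1)$ by \eqref{eq:inherit}. So the Brunn--Minkowski inequality yields $v(b+s)\geq25^{1-s}\,u(b+1)\geq5\,u(b+1)$. Hence $\vol(T^+)\geq\frac52\,u(b+1)$, and \eqref{eq:caps} follows.

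Finally, \eqref{eq:induction}, \eqref{eq:caps} and \eqref{eq:valuation} give
\begin{equation*}
\begin{split}
\LE(K)&\leq\sum_{j=a}^b\W(K_j)+\frac12\left(\vol(T^-)+\vol(T^+)\right)\\
&\leq\W(K)-\frac12\left(\vol(T^-)+\vol(T^+)\right).
\end{split}
\end{equation*}
As $\LE(K)\geq\W(K)$, both caps have volume zero, i.e., $K$ lies between the heights $a$ and $b$. Furthermore, we have equality in \eqref{eq:induction} and in each application of Lemma \ref{lem:slab}. Thus $K=K_a\times[a,b]$ and $K_a$ is a lattice box, which proves \eqref{eq:claim}.
\end{proof}

\section{Crosspolytopes and arbitrary lattices}

That crosspolytopes can violate \eqref{eq:wills} is due to Betke and Henk \cite{BetkeHenk}. We include a short computation, since we need to know how large they may be.

\begin{proof}[Proof of Proposition \ref{prop:cross}]
Let $m=\lceil n^{3/2}/32\rceil$ and $K=m\,\conv\{\pm e_1,\dots,\pm e_n\}$. Then $K$ has inradius $m/\sqrt n$ and volume $(2m)^n/n!$, and $\sigma(K)=n^{3/2}/m\leq32$. By \eqref{eq:W_upper},
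\begin{equation*}
\W(K)\leq\left(1+32\,e^{256/\pi}\right)\vol(K)<e^{85}\,\vol(K).
\end{equation*}
Let $G_k$ be the number of $z\in\Z^k$ with $\enorm{z}_1\leq m$. Then $G_k=\sum_i2^i\binom ki\binom mi$, and so $\sum_kG_kx^k=(1+x)^m(1-x)^{-m-1}$. Logarithmic differentiation gives $(k+1)\,G_{k+1}=(2m+1)\,G_k+k\,G_{k-1}$. For $q_k=k!\,G_k/(2m+1)^k$ this reads
\begin{equation*}
q_0=q_1=1,\qquad q_{k+1}=q_k+\beta_k\,q_{k-1},\qquad\beta_k=\frac{k^2}{(2m+1)^2}.
\end{equation*}
For $1\leq k\leq n$ we therefore have $1\leq q_k/q_{k-1}\leq1+\beta_n$, and hence $q_{k+1}/q_k\geq1+\beta_k/(1+\beta_n)$. As $n\to\infty$ we have $\beta_n\to0$ and $\sum_{k<n}\beta_k\to32^2/12>85$. Thus $\LE(K)\geq q_n\,\vol(K)>e^{85}\,\vol(K)$ for large $n$.
\end{proof}

For an arbitrary lattice $\Lambda$ the natural substitute for $\W(K)$ is $\sum_i\V_i(K)/\det\Lambda_i$, where $\det\Lambda_i$ is the least determinant of a sublattice of rank $i$ (cf.~\cite{HenkWills} for the ranks $n-1$ and $n$). Theorem \ref{thm:main} does not carry over to this setting, not even for $n=3$. Let $T$ be a regular tetrahedron of edge length $1$ with a vertex at the origin, and let $\Lambda$ be generated by its edges. Then $\det\Lambda_i=1,\,1,\,\sqrt3/2,\,1/\sqrt2$ for $i=0,1,2,3$. Since $\frac3\pi\arccos(-\frac13)<1.83<\frac{11}{6}$, every positive integer $m$ gives
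\begin{equation*}
\begin{split}
\sum_{i=0}^3\frac{\V_i(mT)}{\det\Lambda_i}&=\frac{m^3}{6}+m^2+\frac3\pi\arccos\left(-\frac13\right)m+1\\
&<\binom{m+3}{3}=\#(mT\cap\Lambda).
\end{split}
\end{equation*}

\end{document}
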